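\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\tr}{tr}

\title{Failure of strong comparison and of backward uniqueness\\ for the parabolic game-theoretic $p$-laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

For $1<p\le\infty$, the {\it game-theoretic}, or {\it normalized}, $p$-laplacian is the operator
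$$
\De_p^Gu=\frac1p\,\De u+\Big(1-\frac2p\Big)\frac{\langle\na^2u\,\na u,\na u\rangle}{|\na u|^2}.
$$
It governs the limit values of tug-of-war games \cite{PSSW,PS}. Let $\Om$ be a bounded domain in $\RR^N$, $N\ge2$, with boundary $\Ga$. A game played in $\Om$ with a finite horizon leads to the equation
\begin{equation}\label{heat}
u_t=\De_p^Gu\quad\mbox{in }\Om\times(0,T).
\end{equation}
The values of $u$ on $\Ga$ are the payoff on exit, and its initial values are the payoff when time runs out \cite{MPR}.

For $p=2$ this is the heat equation, and much of the linear theory has been recovered for the other values of $p$. Existence, uniqueness and Lipschitz bounds are in \cite{JK,Do,BG1,BG2}. The strong maximum principle and the Petrovskii criterion are in \cite{BBP}. For $p<\infty$, the gradient of a solution is H\"older continuous by a theorem of Jin and Silvestre \cite{JS}, and its time derivative is locally bounded by a recent theorem of Lee and Yun \cite{LY}. Berti and Magnanini \cite{BM,Be} proved that the short-time behavior is Gaussian, as in Varadhan's formula.

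This paper concerns two further basic properties of the heat equation (see \cite{Ni,LM}).
\begin{itemize}
\item {\it Strong comparison.} If two solutions $u\le v$ agree at an interior point $(x_0,t_0)$, then $u\equiv v$ in $\Om\times(0,t_0]$.
\item {\it Backward uniqueness.} If two solutions have the same values on $\Ga\times[0,T]$ and agree at time $T$, then they agree at all earlier times.
\end{itemize}
Both are statements on the difference of two solutions. For $p\ne2$, that difference solves a linear equation whose drift is singular at critical points, and the classical proofs break down.

Strong comparison is the tool on which the moving plane and sliding methods rest. In the symmetry theorems of \cite[Chapter 5]{Be} and of \cite{BK}, it is used only in a region that has first been shown to contain no critical points. For stationary solutions and $p<\infty$, strong comparison holds in the plane \cite{Ma} and is a well-known open problem for $N\ge3$ (see \cite{Fr} for its present status, and \cite{DS,Le} for equations with a positive source). For $p=\infty$ it is trivially false, since the cone $|x|$ touches the plane $x_1$ along a half-line. For the variational flow $u_t=\De_pu$, even the strong maximum principle fails, by finite propagation or by extinction. Equation \eqref{heat} with $p<\infty$ is instead uniformly parabolic and has neither feature. To our knowledge, neither of the two properties had been decided for any finite $p\neq2$.

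\medskip

We prove that {\it both properties are false for every $p\ne2$ and every $N\ge2$}. In fact, a single boundary datum can erase all initial data in an arbitrarily short time. In Theorem \ref{th:main}, given $\Om$ and $T>0$, we construct a function $g\in C^\infty(\RR^N\times\RR)$ such that, for every solution of \eqref{heat},
\begin{equation}\label{intro1}
u=g\ \mbox{ on }\Ga\times[0,T]\quad\mbox{and}\quad|u(\cdot,0)|\le1
\qquad\Longrightarrow\qquad u(\cdot,T)\equiv0.
\end{equation}
Thus, with exit payoff $g$, the value of the game of horizon $T$ is the same for all final payoffs bounded by $1$. The heat equation can also be steered to zero from the boundary \cite{LR}, but there no two initial data share a control. In Corollary \ref{cor:periodic} we obtain an arbitrarily small, time-periodic boundary datum under which any two solutions coincide after a finite time.

We then find the exact exponent at which strong comparison is lost. In Theorem \ref{th:counter} we construct two solutions that vanish identically for $t\ge T$ and yet satisfy
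\begin{equation}\label{intro2}
v-u\ge\exp\Big\{-\frac{C}{T-t}\Big\}\quad\mbox{in }\Om\times(0,T).
\end{equation}
On the other hand, Theorem \ref{th:positive} states that, for any two solutions and any $\alpha<1$,
\begin{equation}\label{intro3}
v-u\ge\exp\Big\{-\frac{C}{(T-t)^\alpha}\Big\}\ \mbox{ in }\Om\times(0,T)
\qquad\Longrightarrow\qquad v(\cdot,T)>u(\cdot,T)\ \mbox{ in }\Om.
\end{equation}
No assumption on critical points is made in \eqref{intro3}. Our examples depend on time in an essential way, and they leave the stationary problem open.

\medskip

Counterexamples to backward uniqueness are known for linear equations with rough coefficients \cite{Mi}, where the coefficients are designed together with the solution. In \eqref{heat} there are no coefficients to choose, and we let the solution produce them. The equation has stationary solutions of the form $e^{-Rx_1}f(Rx_2)$, with $f$ periodic. If $p\ne2$, small perturbations of such a wave feel a mean drift of order $R$, which carries them out of $\Om$ in a time of order $1/R$. Since $\De_p^G$ is one-homogeneous, this drift {\it does not depend on the amplitude of the wave}. We switch a wave on from the boundary, let it act, and switch it off. We then repeat the cycle with weaker waves of higher frequency. Infinitely many cycles fit in a finite time.

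Several ingredients have a history. The waves are those used by Wolff \cite{Wo} to disprove Fatou's theorem for $p$-harmonic functions. Passing through an auxiliary trajectory with a favorable linearization is Coron's return method \cite{Co}. The iteration on shrinking time intervals with growing frequencies is in the spirit of Lebeau and Robbiano \cite{LR}. The proof of \eqref{intro3} compares $v$ with translates of $u$ by a variable amount, an idea that goes back to Caffarelli \cite{Ca}.

\medskip

Section \ref{sec:prelim} lists the facts on viscosity solutions that we use. In Section \ref{sec:wave} we write down the wave and two barriers attached to it. Section \ref{sec:extinction} contains the proof of \eqref{intro1} and its consequences. Section \ref{sec:threshold} is devoted to \eqref{intro2} and \eqref{intro3}.

\numberwithin{equation}{section}

\section{Preliminaries on viscosity solutions}\label{sec:prelim}

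Let $1/p+1/p'=1$, with $1/p=0$ if $p=\infty$. For $\xi\ne0$ we set
$$
A(\xi)=\frac1p\,I+\Big(1-\frac2p\Big)\frac{\xi\otimes\xi}{|\xi|^2},
$$
so that $\De_p^Gu=\tr[A(\na u)\na^2u]$. The matrix $A(\xi)$ has eigenvalue $1/p'$ along $\xi$ and $1/p$ on $\xi^\perp$.

A continuous function $u$ is a (viscosity) {\it subsolution} of \eqref{heat} if, whenever $\phi\in C^2$ and $u-\phi$ has a local maximum at a point, we have there
$$
\phi_t\le\tr[A(e)\na^2\phi]\quad\mbox{for some unit vector $e$ with }\na\phi=|\na\phi|\,e.
$$
It is a {\it supersolution} if $-u$ is a subsolution, and a {\it solution} if it is both. The other usual conventions at $\na\phi=0$ give the same notion (see \cite{MPR}). Solutions in a cylinder are always taken to be continuous on its closure.

Solutions are preserved by rigid motions, parabolic dilations, addition of constants and multiplication by constants. A subsolution in the variables $(x_1,x_2,t)$ remains a subsolution when it is regarded as a function on $\RR^N\times\RR$. Indeed, a test function then has $\phi_{x_i}=0$ and $\phi_{x_ix_i}\ge0$ for $i\ge3$ at the contact point.

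The next proposition collects three known results. For (i) see \cite{GGIS,JK}. For (ii) see \cite{BBP} if $p<\infty$ and \cite{JK} if $p=\infty$. For (iii) see \cite{Do,JS} if $p<\infty$ and \cite{JK} if $p=\infty$.

\begin{prop}\label{prop:known}
Set $p\in(1,\infty]$. Let $D$ be a bounded open set and $Q=D\times(t_0,t_1)$.
\begin{itemize}
\item[(i)] If $u,v\in C(\ol Q)$ are a subsolution and a supersolution in $Q$, then $u-v$ attains its maximum on the parabolic boundary of $Q$.
\item[(ii)] If $D$ satisfies the exterior sphere condition, for instance if it is convex, then any continuous function on the parabolic boundary of $Q$ is the trace of a unique solution.
\item[(iii)] A solution in $B_1\times(-1,0)$ satisfies $|u(x,t)-u(y,t)|\le C\,|x-y|\sup|u|$ for $x,y\in B_{1/2}$ and $-1/4<t<0$, where $C$ depends only on $N$ and $p$.
\end{itemize}
\end{prop}

We refer to (i) simply as {\it comparison}.

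\begin{lem}[Decay in a slab]\label{lem:decay}
Let $D$ be a bounded open set contained in a slab of width $d$. Let $u$ be a solution that vanishes on $\pa D$ for $t\ge t_0$.

Then, with $\lambda=\pi^2/(36\,p'd^2)$, it holds that
$$
\sup_D|u(\cdot,t)|\le2e^{-\lambda(t-t_0)}\sup_D|u(\cdot,t_0)|\quad\mbox{for }t\ge t_0.
$$
\end{lem}

\begin{proof}
We may take the slab to be $\{0<x_2<d\}$. There, $2e^{-\lambda(t-t_0)}\sin\frac{\pi(x_2+d)}{6d}$ is a smooth solution with no critical points, and it is at least $1$ for $t=t_0$. We conclude by comparison.
\end{proof}

The last lemma is needed only in Section \ref{sec:threshold}. For a unit vector $e$, let
$$
S(e)=A(e)^{1/2}=p^{-1/2}I+\big(p'^{\,-1/2}-p^{-1/2}\big)\,e\otimes e.
$$
In the operator norm, $|S(e)|\le1$ and $|S(e)-S(e')|\le2|e-e'|$.

\begin{lem}[Doubling of variables]\label{lem:doubling}
Let $u$ be a subsolution, $v$ a supersolution and $\Theta$ a function of class $C^2$. Suppose that $u(y,t)-v(x,t)-\Theta(x,y,t)$ has an interior local maximum.

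Then there are unit vectors $e,e'$ such that, at the maximum point, $\na_y\Theta=|\na_y\Theta|\,e$, $-\na_x\Theta=|\na_x\Theta|\,e'$ and, for both $\iota=0$ and $\iota=1$,
\begin{equation}\label{doubling}
\Theta_t\le\tr\left[\begin{pmatrix}A(e')&\iota\,S(e')S(e)\\ \iota\,S(e)S(e')&A(e)\end{pmatrix}\na^2_{(x,y)}\Theta\right].
\end{equation}
\end{lem}

\begin{proof}
By \cite[Theorem 8.3]{CIL}, for every $\ve>0$ there are $(b,\na_y\Theta,Y)$ in the closed superjet of $u$ and $(b',-\na_x\Theta,X)$ in the closed subjet of $v$ such that
$$
b-b'=\Theta_t,\qquad\begin{pmatrix}-X&0\\0&Y\end{pmatrix}\le\na^2_{(x,y)}\Theta+\ve\,(\na^2_{(x,y)}\Theta)^2.
$$
We have $b\le\tr[A(e)Y]$ and $b'\ge\tr[A(e')X]$ for suitable $e,e'$ as in the statement. The block matrix in \eqref{doubling} is nonnegative. We multiply the last matrix inequality by it, take traces, and let $\ve\to0$ along a sequence on which $e$ and $e'$ converge.
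\end{proof}

\section{An explicit solution and its barriers}\label{sec:wave}

In this section we work in the plane. We first give a convenient parametrization of Wolff's wave. We then construct two barriers. One shows that the wave expels small perturbations, and the other that it can be generated from zero.

\subsection{The stationary wave}

Let $\beta=(p-2)/(p-1)$, with $\beta=1$ if $p=\infty$. We define the increasing homeomorphism $\te=\te(y)$ of $\RR$ by
$$
y=\int_0^{\te}(1-\beta\sin^2\varphi)\,d\varphi,
$$
and we set
$$
\sigma=e^{-\frac\beta2\sin^2\te},\qquad f=\sigma\sin\te,\qquad\ell=\pi\Big(1-\frac\beta2\Big),\qquad P(x)=e^{-x_1}f(x_2).
$$
The function $\te$ is odd and $\te(y+\ell)=\te(y)+\pi$. Hence $f$ is positive on $(0,\ell)$ and odd about every integer multiple of $\ell$. The points at which $\cos\te=0$ will be called {\it crests}.

\begin{lem}[The wave]\label{lem:wave}
Set $p\in(1,\infty]$. Then $P$ is of class $C^1$, and
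$$
\na P=s\,\nu,\quad\mbox{where }\ s=e^{-x_1}\sigma,\quad\nu=(-\sin\te,\cos\te).
$$
If $p<\infty$, then $P$ is smooth and $\De_p^GP=0$. If $p=\infty$, then $f$ is smooth away from the crests, and there
\begin{equation}\label{ode-infty}
f'^2f''=-f^3-2ff'^2.
\end{equation}
In this case $|f|=e^{-1/2}$ at a crest, and $f''/f\to-\infty$ as the crest is approached.
\end{lem}

\begin{proof}
Since $df/d\te=\sigma\cos\te\,(1-\beta\sin^2\te)$, we have $f'=\sigma\cos\te$. Differentiating again gives
$$
(1-\beta\sin^2\te)f''+(1+\beta\cos^2\te)f=0.
$$
This proves the claims for $p=\infty$. If $p<\infty$, then $\beta<1$ and $\te$ is smooth. With $\nu^\perp=(\cos\te,\sin\te)$ we have $p'A(\nu)=I-\beta\,\nu^\perp\otimes\nu^\perp$, so that
$$
p'e^{x_1}\De_p^GP=f+f''-\beta\big(f\cos^2\te-2f'\sin\te\cos\te+f''\sin^2\te\big).
$$
The right-hand side vanishes, because $f'\sin\te=f\cos\te$.
\end{proof}

Our barriers will be written in terms of the function
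$$
h=-\log s=x_1+\frac\beta2\sin^2\te\quad\mbox{if }p<\infty,\qquad h=x_1\quad\mbox{if }p=\infty.
$$
In both cases $h$ is even about each line on which $P$ vanishes, and
\begin{equation}\label{h-bounds}
|h-x_1|\le|\beta|/2,\qquad|P|\le e^{-h}.
\end{equation}
For $p<\infty$, let $\mathcal L$ be the linearization of $\De_p^G$ at $P$. It has the form
$$
\mathcal Lw=\tr[A\,\na^2w]+\langle B,\na w\rangle,\qquad A=A(\na P),
$$
for a smooth vector field $B$. We also set $E=\langle A\na h,\na h\rangle$. Since $h_{x_1}=1$, we have $E\ge\min(1/p,1/p')$.

\begin{lem}[Two identities]\label{lem:identities}
Set $p\in(1,\infty)$. Then $\mathcal LP=0$ and
\begin{equation}\label{identities}
\mathcal Lh=(2-p)E,\qquad\mathcal L(hP)=-p\,EP.
\end{equation}
\end{lem}

\begin{proof}
Differentiating the equation for $P$ gives $\mathcal LP_{x_i}=0$. In particular $\mathcal LP=0$, since $P=-P_{x_1}$. Let $H=\na^2P$. For any smooth function $\Phi$ on $\RR^2\setminus\{0\}$, the chain rule yields
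$$
\mathcal L[\Phi(\na P)]=\tr\big[\na^2\Phi(\na P)\,HAH\big].
$$
The $2\times2$ matrix $AH$ has zero trace, so its square is a multiple of the identity. Thus $HAH$ is a multiple of $A^{-1}$. We find the factor from $H\nu=\na s=-s\na h$, and get
$$
HAH=s^2E\,\big\{\nu\otimes\nu+(p-1)\,\nu^\perp\otimes\nu^\perp\big\}.
$$
If $\Phi$ is written in polar coordinates $\xi=(s\cos\varphi,s\sin\varphi)$, we obtain
$$
\mathcal L[\Phi(\na P)]=E\,\big\{s^2\Phi_{ss}+(p-1)(s\,\Phi_s+\Phi_{\varphi\varphi})\big\}.
$$
Since $P=-s\cos\varphi$, the choices $\Phi=-\log s$ and $\Phi=s\log s\,\cos\varphi$ give \eqref{identities}.
\end{proof}

The first identity in \eqref{identities} expresses the drift described in the introduction. Its right-hand side has a strict sign when $p\ne2$, and this is the only reason why we exclude $p=2$.

\subsection{Barriers}

Let $\varsigma=1$ if $p>2$ and $\varsigma=-1$ if $p<2$.

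\begin{lem}[Barriers]\label{lem:barriers}
Set $p\in(1,\infty]$, $p\ne2$. There is $c\in(0,1)$, depending only on $p$, such that the following hold for every $\delta>0$.
\begin{itemize}
\item[(i)] Let $w=\delta\,e^{\varsigma ch-c^2t}$. Then $P+w$ is a supersolution and $P-w$ is a subsolution in any open set in which $w\le e^{-x_1}$.
\item[(ii)] Let $w=\delta\,e^{ch-c^2t}$. Then $P/(1+w)$ is a subsolution in $\{0<x_2<\ell\}\times\RR$.
\end{itemize}
\end{lem}

\begin{proof}
{\it Step 1: two expansions.} Let $\psi$ be a smooth function of one variable, evaluated at $h$. We claim that
\begin{align}
\De_p^G(P+\psi)&=e^{-x_1}\big\{b_0\,a_1+O(a_1^2+|a_2|)\big\},&&(a_1,a_2)=e^{x_1}(\psi',\psi''),\label{exp1}\\
\De_p^G(\psi P)&=\psi P\,\big\{b_1\,a_1+O(a_1^2+|a_2|)\big\},&&(a_1,a_2)=(\psi',\psi'')/\psi,\quad\psi>0.\label{exp2}
\end{align}
Here $|a_1|+|a_2|$ is small, so that the relevant gradients do not vanish, and the constants depend only on $p$. The coefficients are $b_0=(2-p)E$ and $b_1=-pE$ if $p<\infty$. If $p=\infty$, they are $b_0=-2$ and $b_1=-4$, and the crests are excluded.

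Let $p<\infty$. By homogeneity, the left-hand sides equal $e^{-x_1}Q_0(x_2,a_1,a_2)$ and $\psi\,e^{-x_1}Q_1(x_2,a_1,a_2)$, where $Q_0$ and $Q_1$ are smooth, periodic in $x_2$, and zero for $a_1=a_2=0$. At $a_1=a_2=0$, Lemma \ref{lem:identities} gives
$$
\pa_{a_1}Q_0=\mathcal Lh=b_0,\qquad\pa_{a_1}Q_1=e^{x_1}\big\{\mathcal L(hP)-h\,\mathcal LP\big\}=b_1f.
$$
Taylor's formula proves \eqref{exp1}. Moreover, $\psi P$ is odd about each line on which $f=0$, and hence $Q_1$ vanishes there for all $a_1,a_2$. Since the zeros of $f$ are simple, $Q_1/f$ is smooth and periodic. Taylor's formula for $Q_1/f$ proves \eqref{exp2}.

Let $p=\infty$. By using \eqref{ode-infty}, we compute
\begin{align*}
e^{x_1}\De_\infty^G(P+\psi)&=\frac{-2a_1(f^2+f'^2)+a_1^2f+a_2(f-a_1)^2}{(f-a_1)^2+f'^2},\\
\frac{\De_\infty^G(\psi P)}{\psi P}&=\frac{\big[(1-a_1)^2(1-2a_1+a_2)-1\big]f^2+2\big[(1-a_1)^2-1\big]f'^2}{(1-a_1)^2f^2+f'^2}.
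\end{align*}
The claim follows, because $e^{-1}\le f^2+f'^2\le1$.

{\it Step 2: choice of $c$.} In all cases, $\varsigma b_0$ and $b_1$ are bounded above by a negative constant. We can then fix $c\in(0,1/2)$ so small that, if $|a_1|\le c$ and $|a_2|\le c|a_1|$, the following hold. The expression in braces in \eqref{exp1} is at most $-c|a_1|$ when $\varsigma a_1\ge0$, and that in \eqref{exp2} is at least $c|a_1|$ when $a_1\le0$.

In (i) we have $\psi=w$, so that $0\le\varsigma a_1=c\,e^{x_1}w\le c$ and $|a_2|=c|a_1|$. Therefore
$$
\De_p^G(P+w)\le-c^2w=(P+w)_t.
$$
In (ii) we have $\psi=1/(1+w)$, so that
$$
a_1=-\frac{c\,w}{1+w},\qquad a_2=c\,a_1\,\frac{1-w}{1+w},\qquad\psi_t=c|a_1|\,\psi.
$$
Therefore $\De_p^G(\psi P)\ge c|a_1|\,\psi P=(\psi P)_t$ where $P>0$.

{\it Step 3: the crests, for $p=\infty$.} Both barriers are of class $C^1$, and their gradient at a crest is a nonzero vector parallel to the $x_1$-axis. So a test function $\phi$ at a crest has $\De_\infty^G\phi=\phi_{x_1x_1}$. No $C^2$ function touches $P+w$ from below at a crest where $f>0$, since $f''\to-\infty$. If $\phi$ does so at a crest where $f<0$, then
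$$
\phi_{x_1x_1}\le(P+w)_{x_1x_1}\le e^{-x_1}(c^2-e^{-1/2})\le-c^2e^{-x_1}\le-c^2w=\phi_t.
$$
If $\phi$ touches the function $\psi P$ of (ii) from above at a crest of the strip, then
$$
\phi_{x_1x_1}\ge(1-2a_1+a_2)\,\psi P\ge(1-c^2)\,\psi P\ge c^2\psi P\ge\phi_t.
$$

Finally, $(P-w)(x_1,x_2,t)=-(P+w)(x_1,-x_2,t)$. This gives the assertion on $P-w$ for every $p$.
\end{proof}

\section{Extinction by a single boundary datum}\label{sec:extinction}

Throughout this section $p\in(1,\infty]$ and $p\ne2$. We first describe one cycle, in coordinates in which the wave is $P$ and the domain has a large width $2R$. The point is that the cycle lasts a time of order $R$, whereas diffusion alone would need a time of order $R^2$.

For $R\ge1$, we use the notation
$$
\ka=3+\frac{|\beta|}2,\qquad\La=e^{4\ka R},\qquad\ve=2e^{-2\ka R},\qquad L=\Big(3+\frac{16\ka}{c^2}+\frac{7\ka}{\lambda}\Big)R.
$$
Here $c$ comes from Lemma \ref{lem:barriers}, and $\lambda$ from Lemma \ref{lem:decay} with $d=\ell$. The number $M=3L/R$ depends only on $p$, and $M\ge7\ka$. By \eqref{h-bounds},
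\begin{equation}\label{sizes}
|h|\le\ka R\quad\mbox{and}\quad\La|P|\le e^{5\ka R}\qquad\mbox{for }|x_1|\le R+2.
\end{equation}
We also have $12\,\ve\le e^{-R}$.

\subsection{Switching the wave on and off}

\begin{lem}[A reference solution]\label{lem:reference}
For every $R\ge1$ there is a solution $Z=Z(x_1,x_2,t)$ in $\{|x_1|<R+2\}\times\RR$ such that $|Z|\le e^{5\ka R}$ and
\begin{equation}\label{Z}
Z=0\ \mbox{ for }t\le2,\qquad|Z-\La P|\le\ve\ \mbox{ for }L\le t\le2L,\qquad|Z|\le\ve\ \mbox{ for }t\ge3L-2.
\end{equation}
Moreover, for $|x_1|\le R+1$, $Z$ is Lipschitz continuous in $(x,t)$ with constant $C_1e^{5\ka R}$, where $C_1\ge2$ depends only on $p$.
\end{lem}

\begin{proof}
Let $\chi$ be the continuous function that equals $1$ on $[3,2L]$, vanishes outside $[2,2L+1]$, and is affine on the two remaining intervals. In the rectangle $\Pi=(-R-2,R+2)\times(0,\ell)$, let $Z$ be the solution with zero initial values and with $Z=\chi(t)\La P$ on $\pa\Pi$. By comparison, $0\le Z\le\La P$, and $Z=0$ for $t\le2$. We extend $Z$ by zero to negative times.

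Let $w=\exp\{8\ka R+ch-c^2(t-3)\}$. By Lemma \ref{lem:barriers}\,(ii), the function
$$
\frac{\La P}{1+w}-\frac\ve2
$$
is a subsolution in $\Pi\times(3,2L)$. It is nonpositive for $t=3$, by \eqref{sizes}, and it lies below $\La P=Z$ on $\pa\Pi$. Hence it lies below $Z$. For $L\le t\le2L$ we infer that
$$
0\le\La P-Z\le\La P\,w+\frac\ve2\le e^{14\ka R-c^2(L-3)}+\frac\ve2\le\ve.
$$
For $t\ge2L+1$, $Z$ vanishes on $\pa\Pi$. Thus, Lemma \ref{lem:decay} gives $Z\le2e^{5\ka R-\lambda(L-3)}\le\ve$ for $t\ge3L-2$.

Since $Z$ vanishes for $x_2=0$ and $x_2=\ell$, we can extend it continuously to all $x_2$ by successive odd reflections. The function $P$ has the same symmetries, so \eqref{Z} holds. We must check that $Z$ is a solution across a line of reflection. Take a small disc centered on that line, and solve the Dirichlet problem with data $Z$ in a cylinder over the disc. By uniqueness the solution is odd, so it vanishes on the line. By comparison in each half of the cylinder, it coincides with $Z$.

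Finally, comparison in $\Pi$ of $Z$ with its time translates gives $|Z(x,t)-Z(x,t')|\le e^{5\ka R}|t-t'|$. The Lipschitz bound in $x$ follows from Proposition \ref{prop:known}\,(iii).
\end{proof}

\subsection{One cycle}

From now on, functions of $(x_1,x_2)$ are regarded as functions on $\RR^N$. No symmetry is required of the domain or of the solution in the next statement.

\begin{prop}\label{prop:cycle}
For every $R\ge1$ there is $G_R\in C^\infty(\RR^N\times\RR)$ with the following properties.
\begin{itemize}
\item[(i)] $G_R$ vanishes for $t\notin(0,MR)$, and its derivatives of order $k\ge0$ are bounded by $C(k,p)\,e^{(k+1)MR}$.
\item[(ii)] Let $D\subset\{|x_1|<R\}$ be a bounded open set, and let $u$ be a solution in $D\times(0,MR)$ such that
$$
|u(\cdot,0)|\le1\ \mbox{ in }D,\qquad|u-G_R|\le\tfrac12e^{-R}\ \mbox{ on }\pa D\times[0,MR].
$$
Then $|u(\cdot,MR)|\le e^{-R}$ in $D$.
\end{itemize}
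\end{prop}

\begin{proof}
Recall that $MR=3L$. Consider the function that equals $Z$ on $\{|x_1|\le R+1,\ t\le3L-1\}$ and is zero elsewhere. Let $G_R$ be its convolution, in the variables $(x_1,x_2,t)$, with a standard mollifier of radius $e^{-7\ka R}/C_1$. Then (i) holds. By the Lipschitz bound for $Z$ and the last inequality in \eqref{Z}, we also have $|G_R-Z|\le2\ve$ for $|x_1|\le R$.

Let $u$ be as in (ii), and set $\eta=\frac12e^{-R}+2\ve$. Then $|u-Z|\le\eta\le1$ on $\pa D\times[0,3L]$. We follow $u$ on three time intervals.

On $[0,L]$, comparison gives $|u-Z|\le1$. Hence, by \eqref{Z},
$$
|u-\La P|\le2\ \mbox{ in }D\times\{L\},\qquad|u-\La P|\le\eta+\ve\ \mbox{ on }\pa D\times[L,2L].
$$

On $[L,2L]$, we use the function $w=2\exp\{\ka R+\varsigma ch-c^2(t-L)\}$. For $|x_1|<R$, \eqref{sizes} shows that $w\ge2$ at $t=L$, and that $w\le2e^{2\ka R}\le\La e^{-x_1}$ for $t\ge L$. By Lemma \ref{lem:barriers}\,(i), $\La P+w+\eta+\ve$ is a supersolution and $\La P-w-\eta-\ve$ is a subsolution. They enclose $u$ on the parabolic boundary of $D\times(L,2L)$, and hence everywhere. At $t=2L$ we obtain
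$$
|u-\La P|\le\eta+\ve+2e^{2\ka R-c^2L}\le\eta+2\ve,
$$
and so $|u-Z|\le\eta+3\ve$.

On $[2L,3L]$, the last inequality persists by comparison. By \eqref{Z}, we conclude that
$$
|u(\cdot,3L)|\le\eta+4\ve=\tfrac12e^{-R}+6\ve\le e^{-R}.
$$
\end{proof}

\subsection{The iteration}

Let $(R_j)_{j\ge0}$ be a sequence with $R_j\ge1$ and $\sum_jM/R_j=T$. We define
\begin{equation}\label{g}
t_j=\sum_{i<j}\frac M{R_i},\qquad\mu_j=\exp\Big\{-\sum_{i<j}R_i\Big\},\qquad
g(x,t)=\sum_{j=0}^\infty\mu_j\,G_{R_j}\big(R_jx,R_j^2(t-t_j)\big).
\end{equation}
The $j$-th term of the series vanishes for $t\notin(t_j,t_{j+1})$.

\begin{lem}\label{lem:iteration}
Let $\Om\subset B_1$. Let $u$ be a solution of \eqref{heat} such that $|u(\cdot,0)|\le1$ and
$$
|u-g|\le\tfrac12\,\mu_{j+1}\ \mbox{ on }\Ga\times[t_j,t_{j+1}]\quad\mbox{for every }j\ge0.
$$

Then $u(\cdot,T)\equiv0$.
\end{lem}

\begin{proof}
Suppose that $|u(\cdot,t_j)|\le\mu_j$, as is the case for $j=0$. Proposition \ref{prop:cycle} applies in $D=R_j\Om$ to the solution $\mu_j^{-1}u(x/R_j,\,t_j+t/R_j^2)$. It gives $|u(\cdot,t_{j+1})|\le\mu_je^{-R_j}=\mu_{j+1}$. Since $t_j\to T$ and $\mu_j\to0$, the claim follows by continuity.
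\end{proof}

We can now prove our main result.

\begin{thm}\label{th:main}
Set $p\in(1,\infty]$, $p\ne2$. Let $\Om$ be a bounded domain in $\RR^N$, $N\ge2$, and let $T>0$.

Then there is $g\in C^\infty(\RR^N\times\RR)$, bounded with all its derivatives and vanishing for $t\notin(0,T)$, with the following property. Every solution $u$ of \eqref{heat} such that
$$
u=g\ \mbox{ on }\Ga\times[0,T]\qquad\mbox{and}\qquad|u(\cdot,0)|\le1\ \mbox{ in }\Om
$$
vanishes identically at time $T$.
\end{thm}

\begin{proof}
After a parabolic dilation, we may assume that $\Om\subset B_1$ and $T\le1$. In \eqref{g} we choose
$$
R_j=R_0\,(j+1)^2,\qquad R_0=\frac{\pi^2M}{6\,T}.
$$
Then $\mu_j\le e^{-R_0j^3/3}$. The derivatives of order $k$ of the $j$-th term of $g$ are thus bounded by
$$
C(k,p)\,R_j^{2k}\exp\big\{(k+1)MR_0(j+1)^2-R_0j^3/3\big\}.
$$
Hence the series converges in $C^k$ for every $k$. We conclude by Lemma \ref{lem:iteration}.
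\end{proof}

\begin{cor}\label{cor:failure}
Set $p\in(1,\infty]$, $p\ne2$. Let $\Om\subset\RR^N$, $N\ge2$, be a bounded domain satisfying the exterior sphere condition.

Then both backward uniqueness and strong comparison fail in $\Om$, even for solutions with the same smooth lateral values.
\end{cor}

\begin{proof}
Let $g$ be as in Theorem \ref{th:main}. Take a continuous $v_0\not\equiv0$ that vanishes on $\Ga$ and satisfies $0\le v_0\le1$. Let $u$ and $v$ be the solutions in $\Om\times(0,\infty)$ with lateral values $g$ and initial values $0$ and $v_0$. Then $u\le v$, and $u(\cdot,t)\not\equiv v(\cdot,t)$ for small $t>0$. However, $u\equiv v\equiv0$ for $t\ge T$.
\end{proof}

If the time of coincidence is allowed to depend on the solutions, no bound on the initial values is needed, and the boundary datum can be as small as we like.

\begin{cor}\label{cor:periodic}
Let $p$ and $\Om$ be as in Theorem \ref{th:main}, and let $k\ge0$ be an integer.

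Then there is a smooth, time-periodic function $g_*$, of arbitrarily small $C^k$ norm, such that any two solutions in $\Om\times(0,\infty)$ with lateral values $g_*$ coincide for all sufficiently large $t$.
\end{cor}

\begin{proof}
Let $g$ be given by Theorem \ref{th:main} with $T=1$, and let $\lambda$ be given by Lemma \ref{lem:decay} for $\Om$. Choose $T_*>1$ with $2e^{-\lambda(T_*-1)}(1+\sup|g|)\le1/2$. Let $g_*$ be the $T_*$-periodic function that equals $g$ for $0\le t\le T_*$.

If $u$ has lateral values $g_*$, comparison and Lemma \ref{lem:decay} show that the numbers $m_i=\sup|u(\cdot,iT_*)|$ satisfy $m_{i+1}\le\frac12\max(m_i,1)$. Thus, for all large $i$ we have $m_i\le1$, and hence $u(\cdot,iT_*+1)\equiv0$. So any two such solutions agree at some time, and by comparison at all later times. By homogeneity, every positive multiple of $g_*$ has the same property.
\end{proof}

\section{The threshold for strong comparison}\label{sec:threshold}

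We now consider two solutions that are strictly ordered for $t<T$, and ask how fast the gap between them must close if they are to touch at time $T$.

\subsection{Strictly ordered solutions that merge}

\begin{thm}\label{th:counter}
Set $p\in(1,\infty]$, $p\ne2$. Let $\Om$ be a bounded domain in $\RR^N$, $N\ge2$, and let $T>0$.

Then there are bounded solutions $u,v$ in $\Om\times(0,\infty)$ and a constant $C>0$ such that
$$
v-u\ge\exp\Big\{-\frac C{T-t}\Big\}\ \mbox{ for }t<T,\qquad u\equiv v\equiv0\ \mbox{ for }t\ge T.
$$
\end{thm}

\begin{proof}
By dilation and restriction, it is enough to treat the case $\Om=B_1$, $T\le1$. In \eqref{g} we now choose
$$
R_j=R_0\Big(1+\frac1{2M}\Big)^j,\qquad R_0=\frac{M(2M+1)}T.
$$
Summing the geometric series, we get
$$
T-t_j=\frac{M(2M+1)}{R_j},\qquad\mu_j=e^{-2M(R_j-R_0)}.
$$
Since $\mu_je^{MR_j}\to0$, the function $g$ is continuous and bounded. Let $C=M(2M+1)^2$, and set $m(t)=\frac12e^{-C/(T-t)}$ for $t<T$ and $m(t)=0$ for $t\ge T$. For $t\ge t_j$ we have
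$$
m(t)\le\tfrac12\,e^{-(2M+1)R_j}=\tfrac12\,e^{-2MR_{j+1}}\le\tfrac12\,\mu_{j+1}.
$$
Let $u$ and $v$ be the solutions with values $g$ and $g+m$ on the parabolic boundary of $B_1\times(0,\infty)$. By Lemma \ref{lem:iteration}, both vanish at time $T$, and hence at all later times. Since $m$ is smooth and nonincreasing, $u+m$ is a subsolution, so that $v\ge u+m$. The solutions $2u$ and $2v$ have the required properties.
\end{proof}

\subsection{A sharp strong comparison principle}

\begin{thm}\label{th:positive}
Set $p\in(1,\infty]$. Let $u$ and $v$ be solutions of \eqref{heat}. Assume that, for some $C>0$ and $\alpha\in(0,1)$,
\begin{equation}\label{gap}
v-u\ge\exp\Big\{-\frac C{(T-t)^\alpha}\Big\}\quad\mbox{in }\Om\times(0,T).
\end{equation}

Then $v(x,T)>u(x,T)$ for every $x\in\Om$.
\end{thm}

\begin{proof}
After a translation and a dilation, it suffices to treat $x=0$, assuming $\ol B_2\subset\Om$. We write $\tau=T-t$ and work with $0<\tau\le\tau_0$, where $\tau_0<\min(1,T/2)$ will be reduced a finite number of times. After slightly increasing $\alpha$, we may assume that
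$$
v-u\ge2m,\quad\mbox{where }\ m(t)=\exp(-\tau^{-\alpha}).
$$
Let $K\ge1+\sup|u|+\sup|v|$ be a Lipschitz constant for $u(\cdot,t)$ on $\ol B_1$, for $T/2\le t<T$. It exists by Proposition \ref{prop:known}\,(iii).

Our aim is to show that $u(y,t)<v(x,t)$ for all $x$ and $y$ in a small ball that does not depend on $t$. Fix $\alpha<\alpha'<\gamma<1$, let $C_0=102N$, and set
$$
n(t)=\tau^{-\gamma},\qquad\psi(t)=\frac14+\int_0^\tau\big(C_0\,\zeta^{-\gamma}+\zeta^{\gamma-\alpha'-1}\big)\,d\zeta.
$$
The integral is finite because $\alpha'<\gamma<1$. We take $\tau_0$ so small that $\psi\le1/2$. For a number $\delta\in(0,1/2]$, to be chosen after $\tau_0$, and for $x,y\in\ol B_1$, we define
$$
r=\frac{n\,|y-x|}\delta,\qquad X=r+n\,(|x|^2-\psi),\qquad\Theta=r^4e^X.
$$
The function $\Theta$ is of class $C^2$. We claim that
\begin{equation}\label{W}
W=u(y,t)-v(x,t)-\Theta(x,y,t)+m(t)\le0\quad\mbox{in }\ol B_1\times\ol B_1\times[T-\tau_0,T).
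\end{equation}

{\it Step 1: the parabolic boundary.} We have $W\le0$ if $|y-x|\le m/K$, and also if $\Theta\ge K$. Suppose then that $|y-x|>m/K$. If $|x|=1$ or $|y|=1$, then $|x|^2\ge1-2|y-x|$, and so $X\ge n/2$. Thus,
$$
\Theta\ge(m/K)^4e^{n/2}\ge K,
$$
provided $\tau_0$ is small, because $\gamma>\alpha$. For $\tau=\tau_0$ we have $\Theta\ge(m/(K\delta))^4e^{-n}$, and this is at least $K$ if $\delta$ is small enough.

{\it Step 2: interior points.} Suppose that \eqref{W} fails. Then, for some $T'<T$ and some small $\epsilon>0$, the function $W-\epsilon/(T'-t)$, considered for $t<T'$, has a positive maximum. By Step 1, it is attained at an interior point. We first show that, at this point,
\begin{equation}\label{key}
\Theta_t-m'\le C_0\,n^2\,\Theta.
\end{equation}
We apply Lemma \ref{lem:doubling} with $\iota=1$. If $x=y$, then $\na^2_{(x,y)}\Theta=0$, and \eqref{key} follows. If $x\ne y$, we write $\Theta=U(x,t)\,V(y-x,t)$, where $U=e^{n(|x|^2-\psi)}$ and $V=r^4e^r$. With $\omega=(n/\delta)(1+4/r)$, we have
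$$
|\na U|\le2nU,\qquad|\na^2U|\le6n^2U,\qquad|\na V|=\omega V,\qquad|\na^2V|\le\omega^2V.
$$
Hence $|\na_y\Theta|=\omega\,\Theta$ and $|\na_x\Theta+\na_y\Theta|\le2n\,\Theta$. It follows that $|e-e'|\le4n/\omega$. This remains true if $\na_x\Theta=0$, since then $\omega\le2n$.

The right-hand side of \eqref{doubling} is the sum of the second derivatives of $\Theta$ along $N$ vectors $(\xi',\xi)$, where $\xi'$ and $\xi$ are corresponding columns of $S(e')$ and $S(e)$. We have $|\xi'|\le1$ and $|\xi-\xi'|\le8n/\omega$. So each of these derivatives is at most
$$
V\,|\na^2U|+2\,|\na U|\,|\na V|\,\frac{8n}\omega+U\,|\na^2V|\,\frac{64n^2}{\omega^2}\le102\,n^2\,\Theta,
$$
which proves \eqref{key}.

On the other hand, $n'/n=\gamma/\tau$ and $-n\psi'=C_0n^2+\tau^{-\alpha'-1}$, so that
$$
\Theta_t-C_0\,n^2\,\Theta=\frac\Theta\tau\,\big\{\gamma\,(X+4)+\tau^{-\alpha'}\big\}.
$$
If $X\ge-\tau^{-\alpha'}$, this quantity is nonnegative. If $X<-\tau^{-\alpha'}$, then $r\le n$, and it is at least
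$$
-\tau^{-1}n^4\,|X|\,e^{-|X|}\ge-\tau^{-6}\exp(-\tau^{-\alpha'}).
$$
In either case, \eqref{key} gives
$$
\alpha\,\tau^{-\alpha-1}\exp(-\tau^{-\alpha})=-m'\le\tau^{-6}\exp(-\tau^{-\alpha'}).
$$
Since $\alpha<\alpha'$, this is false if $\tau_0$ is small. None of the restrictions on $\tau_0$ involves $\delta$, and so \eqref{W} is proved.

{\it Step 3: conclusion.} Let $\rho=\delta/32$. For $x,y\in\ol B_\rho$ we have $r\le n$ and $X\le-n/8$. Thus $\Theta\le n^4e^{-n/8}<m$ for $t$ close to $T$. By \eqref{W}, there is $t_*<T$ such that
$$
u(y,t)<v(x,t)\quad\mbox{for }x,y\in\ol B_\rho\mbox{ and }t_*\le t<T.
$$
Let $q=\rho^2-|x|^2-|y|^2$ and $\Theta_*=-\eta\,e^{-k(t-t_*)}q^2$, where $k>0$. If $\eta>0$ is small, the inequality
\begin{equation}\label{last}
u(y,t)-v(x,t)\le\Theta_*(x,y,t)
\end{equation}
holds on the parabolic boundary of $\{q>0\}\times(t_*,T)$. Suppose that it fails inside. We penalize in time as in Step 2, and apply Lemma \ref{lem:doubling} with $\iota=0$. At the maximum point, $x$ is a multiple of $e'$ and $y$ is a multiple of $e$. Since $\na_x^2(q^2)=8\,x\otimes x-4qI$, with a similar formula in $y$, and since $\tr A\le N$, we obtain
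$$
k\,q^2\le8Nq-\frac8{p'}\,(\rho^2-q).
$$
If $k$ is large enough, no real number $q$ satisfies this inequality. Therefore \eqref{last} holds in $\{q>0\}\times(t_*,T)$. Taking $x=y=0$ and letting $t\to T$ gives $u(0,T)<v(0,T)$.
\end{proof}

\begin{rem}
The right-hand side of \eqref{gap} decreases with $t$. Hence, by comparison, it is enough to assume \eqref{gap} on the parabolic boundary, that is, on the data. For $p\ne2$, Theorem \ref{th:counter} shows that the range $\alpha<1$ cannot be enlarged.
\end{rem}

\end{document}
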